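# A short proof of stability of the positive mass theorem and the Penrose inequality along inverse mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen proved that regions foliated by a uniformly controlled inverse mean curvature flow with almost constant Hawking mass converge in $L^2$ to a Euclidean or Schwarzschild annulus, under additional curvature and diameter hypotheses. We give a short proof that treats all cases at once. It uses one pointwise identity and classical analysis on the 2-sphere. It needs none of the additional hypotheses, and it gives convergence in every $L^p$, $p<\infty$.

## 1. The result

Fix positive constants $r_0,T,H_0,H_1,A_1,I_0$. A *controlled flow* is a smooth family $(\Sigma_t)_{0\le t\le T}$ of closed connected surfaces, moving with normal speed $1/H$ in a 3-manifold of scalar curvature $R\ge0$, such that
$$|\Sigma_0|=4\pi r_0^2,\qquad H_0\le H\le H_1,\qquad |A|\le A_1,\qquad IN_1(\Sigma_0)\ge I_0 .$$
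Here $H$ is the mean curvature, $A$ is the second fundamental form, and $IN_1$ is Cheeger's isoperimetric constant. The Hawking mass is
$$m_H(\Sigma_t)=\sqrt{\frac{|\Sigma_t|}{16\pi}}\Big(1-\frac1{16\pi}\int_{\Sigma_t}H^2\Big).$$

Let $g_t$ be the induced metric, $\sigma$ the unit round metric on $S^2$, and $r=r_0e^{t/2}$. The metric of the region swept out by the flow and the Schwarzschild metric of mass $m$ are
$$\hat g=\frac{dt^2}{H^2}+g_t,\qquad G_m=\frac{r^2\,dt^2}{4(1-2m/r)}+r^2\sigma .$$
The Euclidean metric is $\delta=G_0$.

### Previous results

Allen [1, Theorems 1.2 and 1.3] considered sequences of controlled flows with $m_H(\Sigma^i_0)\ge0$, and two additional hypotheses:

* **(α)** The ambient sectional curvature tangent to $\Sigma_0^i$ is nonnegative, and $\operatorname{diam}\Sigma_0^i\le D$.
* **(β)** On some time interval $[a,b]$, the functions $Rc^i(\nu,\nu)$ are bounded in $W^{1,2}(\Sigma\times[a,b])$, and $\operatorname{diam}\Sigma_t^i\le D$.

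He proved that $\hat g^i\to\delta$ in $L^2$ if $m_H(\Sigma_T^i)\to0$ and (α) or (β) holds. He proved that $\hat g^i\to G_m$ in $L^2$ if $m_H(\Sigma_0^i)$ and $m_H(\Sigma_T^i)$ both tend to $m>0$ and (β) holds.

His later papers [2, 3] obtain intrinsic flat and Sobolev convergence under further assumptions. Without a foliation, Dong and Song [4] and Dong [5] prove measured Gromov–Hausdorff stability after removing negligible domains, which is a different conclusion. I know of no other proof of the theorems of [1].

### What is new

**Theorem 1.** *Consider a sequence of controlled flows with $m_H(\Sigma_0^i)\to m$ and $m_H(\Sigma_T^i)\to m$. Then $2m<r_0$, and for large $i$ there are diffeomorphisms $\phi_i:S^2\to\Sigma_0^i$ such that*
$$(\phi_i\times\mathrm{id})^*\hat g^i\to G_m\quad\text{in }L^p(S^2\times[0,T],\delta)\text{ for every }p<\infty .$$

This contains both of Allen's theorems. For the first, note that $0\le m_H(\Sigma_0^i)\le m_H(\Sigma_T^i)$ by the monotonicity formula (4) below.

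The maps $\phi_i$ must be chosen, since even $\delta$ changes under a non-isometric diffeomorphism of $S^2$. The statements in [1] leave this choice implicit. The proof there starts with an area-preserving map and ends with one supplied by a pinching theorem. Our $\phi_i$ are conformal.

From [1] we keep the use of Geroch's formula and Cheeger's inequality to show that $H$ is almost constant on the leaves. The proof in [1] also needs:

* nine curvature limits at almost every time, and a weak limit for the Ricci curvature;
* Moser's theorem and three intermediate metrics;
* separate final arguments for (α) and (β);
* the Petersen–Wei pinching theorem [1, Corollary 4.1], from the convergence theory of manifolds with integral curvature bounds.

We replace all of this by one observation. *Before it is integrated, Geroch's formula says that the rescaled Gauss curvature is $1$, up to errors that become small when one inverts the Laplacian and averages over a short time.*

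Besides basic elliptic theory, we use uniformization with Hersch's normalization, compactness of quasiconformal maps, and the inequalities of Cheeger, Trudinger and Calderón–Zygmund. Each is stated where it is used.

### Conventions

We drop the index $i$. Limits are taken as $i\to\infty$, and $C$ denotes constants independent of $i$ and $t$. The area measure of a metric of area $4\pi$ is always divided by $4\pi$; in particular $\int d\sigma=1$.

For a path of such metrics $h_t$ with a common area measure $\mu$, we write $K_t$ for the Gauss curvature, $\Delta_t$ for the Laplacian, and
$$\bar f=\int f\,d\mu,\qquad \|\nabla f\|^2=\int|df|_{h_0}^2\,d\mu .$$
If $|\partial_th|_h\le C$, then
$$e^{-C|t-s|}h_s\le h_t\le e^{C|t-s|}h_s, \tag{1}$$
so using $h_t$ in place of $h_0$ changes $\|\nabla f\|$ by a bounded factor.

## 2. Proof of Theorem 1

We use the following statement about surfaces, proved in Section 4.

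**Proposition 2.** *Consider a sequence of smooth paths $(h_t)_{0\le t\le T}$ of metrics of area $4\pi$ on $S^2$. Suppose that:*

*(i) the area measure $\mu$ of $h_t$ is independent of $t$, and $|\partial_th|_h\le C$;*

*(ii) $\|f-\bar f\|_{L^2(\mu)}\le C\|\nabla f\|$ for all smooth $f$;*

*(iii) $K_t-1=\partial_ta+\Delta_tb+c$, where $a,b,c$ are smooth functions with*
$$\int_0^T\big(\|a\|_{L^2(\mu)}+\|\nabla b\|+\|c\|_{L^1(\mu)}\big)\,dt\to0 .$$

*Then, after pulling back by diffeomorphisms, $h_0=e^{2u}\sigma$ with $e^{2u}\to1$ in $L^p(\sigma)$ for every $p<\infty$.*

**The identity.** The standard evolution equations [6, §1] and the Gauss equation are
$$\partial_tg=\frac{2A}{H},\qquad \partial_tH=-\Delta_g\frac1H-\frac{|A|^2+Rc(\nu,\nu)}{H},\qquad 2Rc(\nu,\nu)=R-2K_g+H^2-|A|^2 .$$
Let $\mathring A$ be the trace-free part of $A$. Eliminating $Rc(\nu,\nu)$ gives
$$K_g=\tfrac12\partial_tH^2+\tfrac34H^2+H\Delta_g\frac1H+\tfrac12\big(|\mathring A|^2+R\big). \tag{2}$$

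Put $h_t=r^{-2}g_t$. The tensor $\partial_th=2r^{-2}\mathring A/H$ is trace-free, and $|\partial_th|_h=2|\mathring A|/H\le 2A_1/H_0$. So $h_t$ has area $4\pi$ and (i) holds. Cheeger's inequality $\lambda_1\ge IN_1^2/4$ [7], applied to $\Sigma_0$, gives (ii).

Define
$$W=\frac{r^2H^2}{4},\qquad Q=|d\log H|_h^2+\frac{r^2}{2}\big(|\mathring A|^2+R\big)\ge0 .$$
Multiplied by $r^2$, equation (2) becomes
$$K_t=2\partial_tW+W-\Delta_t\log H+Q. \tag{3}$$
Since $m_H=\frac r2(1-\bar W)$, integrating (3) and using Gauss–Bonnet gives Geroch's formula [6, 8]:
$$\frac{d}{dt}m_H(\Sigma_t)=\frac r4\Big(1-\frac{\chi(\Sigma)}2+\bar Q\Big)\ge0. \tag{4}$$

**The initial surface is almost round.** By hypothesis, the integral of (4) over $[0,T]$ tends to $0$. Hence $\Sigma$ is a sphere for large $i$, $\int_0^T\bar Q\,dt\to0$, and $m_H(\Sigma_t)\to m$ uniformly in $t$.

Thus $\bar W\to W_m:=1-2m/r$ uniformly. Since $W\ge r_0^2H_0^2/4$, the same lower bound holds for $W_m$. In particular $2m<r_0$.

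Put $w=W-W_m$. Then $\bar w\to0$ uniformly and $|dw|_h^2\le CQ$, so (ii) gives $w\to0$ in $L^2(\mu\times dt)$. Because $2\partial_tW_m+W_m=1$, identity (3) reads
$$K_t-1=\partial_t(2w)+\Delta_t(-\log H)+(w+Q).$$
This is (iii). By Proposition 2 we may assume that $h_0=e^{2u}\sigma$, with $e^{2u}\to1$ in every $L^p(\sigma)$.

**Conclusion.** The function
$$E=|w|+\int_0^T|\partial_sh|_h\,ds$$
is uniformly bounded. It tends to $0$ in $L^1(\mu\times dt)$, because $|\partial_th|_h^2\le CQ$. Since $d\mu=e^{2u}d\sigma$ and $e^{2u}\to1$ in $L^1(\sigma)$, it tends to $0$ in $L^1(\sigma\times dt)$, and hence in every $L^p(\sigma\times dt)$. Finally,
$$
\begin{aligned}
|\hat g-G_m|_\delta&\le\Big|\frac1W-\frac1{W_m}\Big|+e^{2u}|h_t-h_0|_{h_0}+|h_0-\sigma|_\sigma\\
&\le CE+Ce^{2u}E+\sqrt2\,|e^{2u}-1|\\
&\le CE+C|e^{2u}-1| .
\end{aligned}
$$
The right side tends to $0$ in every $L^p$. ∎

The volume form of $\hat g$ is $W^{-1/2}e^{2u}$ times that of $\delta$. By Cauchy–Schwarz, the convergence therefore holds with either volume form.

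## 3. The exponential norm

For functions on $(S^2,\sigma)$, put
$$\|f\|_*=\sup_{p\ge1}\frac{\|f\|_{p}}{p},\qquad [f]=\inf_{k\in\mathbb R}\|f-k\|_* ,$$
where $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. Trudinger's inequality [9] states that
$$\Big\|f-\int f\,d\sigma\Big\|_p\le C\sqrt p\,\|df\|_2\qquad(p\ge1).$$
It has two standard consequences.

**(E1)** *We have $[f]\le C\|df\|_2$. If $f_j\rightharpoonup f$ in $H^1$, then $\|f_j-f\|_*\to0$.*

For the second claim, use Trudinger's inequality for large $p$ and Rellich's theorem for the remaining $p$.

**(E2)** *If $f\in H^1$ and $\|f_j-f\|_*\to0$, then $e^{f_j}\to e^f$ in every $L^p$.*

Indeed, the exponential series and Trudinger's inequality show that $e^f$ lies in every $L^p$. The same series and $n^n\le e^nn!$ give
$$\|e^{f_j-f}-1\|_p\le\sum_{n\ge1}\big(ep\,\|f_j-f\|_*\big)^n\to0 .$$
Now apply Hölder's inequality.

We also need the continuity of uniformization in this norm. This is a form of Bojarski's classical $L^p$ estimate (see [10, Chapter V]), and we include the proof.

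**Lemma 3.** *To each smooth metric $\gamma$ on $S^2$ with the same area form as $\sigma$ one can assign a smooth function $v$ such that $e^{2v}\gamma$ is isometric to $\sigma$, and $\|v\|_*\to0$ as $\gamma\to\sigma$ uniformly.*

*Proof.* Identify $S^2$ with $\mathbb C\cup\{\infty\}$. By uniformization there is an orientation-preserving conformal diffeomorphism $F:(S^2,\gamma)\to(S^2,\sigma)$ fixing $0,1,\infty$. Define $v$ by $F^*\sigma=e^{2v}\gamma$. Then $e^{2v}$ is the Jacobian $J_F$ of $F$ with respect to $\sigma$.

Let $\gamma\to\sigma$ uniformly. As self-maps of $(S^2,\sigma)$, the maps $F$ are quasiconformal with dilatation tending to $1$. Such maps, when they fix $0,1,\infty$, converge uniformly to the identity. This is the compactness theorem for quasiconformal maps [10, Chapters II and III].

Write $\bar\partial F=\kappa\,\partial F$, where $\sup|\kappa|\to0$. Fix $\zeta\in C_c^\infty(\mathbb C)$ equal to $1$ on the unit disc, and put $Z=\zeta\cdot(F-z)$. Then
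$$\bar\partial Z-\kappa\,\partial Z=\kappa\zeta+(F-z)(\bar\partial\zeta-\kappa\,\partial\zeta)\to0\quad\text{uniformly}.$$
The Calderón–Zygmund inequality [10, Chapter V] states that $\|\partial Z\|_{L^q(\mathbb C)}\le C_q\|\bar\partial Z\|_{L^q(\mathbb C)}$ for $Z\in C_c^\infty(\mathbb C)$ and $1<q<\infty$. Absorbing the term $\kappa\,\partial Z$, we get $dZ\to0$ in $L^q$.

So $J_F\to1$ in every $L^q$ on the unit disc. The chart $1/z$ gives the same on the other hemisphere, and the argument applies equally to $F^{-1}$. Hence, for each $q\ge1$,
$$\int e^{2q|v|}d\sigma\le\int\big(J_F^{\,q}+J_F^{-q}\big)d\sigma=\int\big(J_F^{\,q}+J_{F^{-1}}^{\,q+1}\big)d\sigma\to2 .$$
Since $s^p\le p^pe^s$ for $s\ge0$, it follows that eventually $2q\|v\|_*\le3$. As $q$ is arbitrary, $\|v\|_*\to0$. ∎

## 4. Proof of Proposition 2

Let $x_1,x_2,x_3$ be the coordinate functions on $S^2\subset\mathbb R^3$. Hersch's lemma [11] states that a Möbius transformation moves the centre of mass of any smooth positive measure on $S^2$ to the origin. Together with uniformization, it lets us assume
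$$h_0=e^{2u}\sigma,\qquad d\mu=e^{2u}d\sigma,\qquad \int x_j\,d\mu=0\quad(j=1,2,3). \tag{5}$$
By conformal invariance, $\|\nabla f\|=\|df\|_2$.

Let $P_tf$ be the solution of $-\Delta_tP_tf=f-\bar f$ with $\mu$-mean zero. It depends smoothly on $t$, and we write $\dot P_t=\partial_tP_t$. We write $\equiv$ for equality up to a spatial constant.

Put $\psi=P_0(e^{-2u})$. Since $K_0=e^{-2u}-\Delta_0u$, we have
$$P_0K_0\equiv u+\psi,\qquad \Delta_\sigma\psi=e^{2u}-1. \tag{6}$$
We will show that $\psi$ is bounded in $H^1$ and that $[u+\psi]\to0$, and then pass to the limit in (6).

### Step 1. The function $\psi$ is bounded in $H^1(\sigma)$

Let $f=\psi-\int\psi\,d\sigma$. The Poincaré inequality of the round sphere gives $\|\nabla(fx_j)\|\le C\|\nabla\psi\|$. Using (6), then $\sum x_j^2=1$ and (5), and finally (ii), we get
$$\|\nabla\psi\|^2=-\int f\,d\mu=-\sum_j\int x_j\big(fx_j-\overline{fx_j}\big)\,d\mu\le C\|\nabla\psi\| .$$
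So $\|\nabla\psi\|\le C$. Since $\bar\psi=0$, the first equality also shows that $\int\psi\,d\sigma=\|\nabla\psi\|^2$ is bounded.

### Step 2. Estimates for $P_t$

Because $\mu$ is independent of $t$, so is the right side of
$$\int\langle dP_tf,d\xi\rangle_{h_t}\,d\mu=\int(f-\bar f)\,\xi\,d\mu .$$
Take $\xi=P_tf$ and use (ii). Next, subtract the equations at times $t$ and $s$, take $\xi=(P_t-P_s)f$, and use (1). This gives
$$\|\nabla P_tf\|\le C\|f\|_{L^2(\mu)},\qquad \|\nabla(P_t-P_s)f\|\le C|t-s|\,\|\nabla P_sf\| . \tag{7}$$
By (E1), it follows that
$$[P_tf]+[\dot P_tf]\le C\|f\|_{L^2(\mu)}. \tag{8}$$

Choose positive numbers $\tau\to0$ such that the integral in (iii) is at most $\tau^3$. **From now on $0\le t\le\tau$, and all limits are uniform in such $t$.**

The metrics $e^{-2u}h_t$ have the same area form as $\sigma$, and they converge uniformly to $\sigma$ by (1). Lemma 3 and (E2) give unit round metrics
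$$\sigma_t=e^{2v_t-2u}h_t,\qquad\text{with }\ \|v_t\|_*\to0\ \text{ and }\ \|e^{\pm2v_t}-1\|_1\to0. \tag{9}$$
No regularity of $v_t$ in $t$ will be needed. We claim that
$$[P_tf]\le C\|f\|_{L^1(\mu)}. \tag{10}$$
This is an estimate of Brezis–Merle type [12].

To prove it, let $y=P_tf$ and $k=\int y\,d\sigma_t$. By conformal invariance, $\|\Delta_{\sigma_t}y\|_{L^1(\sigma_t)}\le2\|f\|_{L^1(\mu)}$. The Green function of the round sphere is $-2\log|x-x'|+\text{const}$, and its $L^{2p}$ norm in $x$ is at most $Cp$. Minkowski's inequality therefore gives
$$\|y-k\|_{L^{2p}(\sigma_t)}\le Cp\,\|f\|_{L^1(\mu)} .$$
Since $d\sigma_t=e^{2v_t}d\sigma$, Cauchy–Schwarz gives
$$\|y-k\|_p\le\|e^{-2v_t}\|_1^{1/(2p)}\,\|y-k\|_{L^{2p}(\sigma_t)} .$$
Together with (9), these two bounds prove (10).

### Step 3. We have $[u+\psi]\to0$

First, $P_tK_t$ hardly changes on $[0,\tau]$. Since $\sigma_t$ has curvature $1$,
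$$K_t=e^{2v_t-2u}-\Delta_t(u-v_t).$$
Applying $P_t$ gives
$$P_tK_t-(u+\psi)\equiv-v_t+P_t\big((e^{2v_t}-1)e^{-2u}\big)+(P_t-P_0)e^{-2u}.$$
Estimate the second term by (10), and the third by (E1) and (7). By (9) and Step 1,
$$\big[P_tK_t-(u+\psi)\big]\le\|v_t\|_*+C\|e^{2v_t}-1\|_1+C\tau\|\nabla\psi\|\to0. \tag{11}$$

Second, the time average of $P_tK_t$ is small. Applying $P_t$ to (iii) gives
$$P_tK_t\equiv\partial_t(P_ta)-\dot P_ta-b+P_tc .$$
Let $\eta(t)=6t(\tau-t)/\tau^3$. This weight is nonnegative, has integral $1$, vanishes at $0$ and $\tau$, and satisfies $\eta+|\eta'|\le C\tau^{-2}$. Multiply by $\eta$ and integrate the first term by parts in $t$. By (8), (10) and (E1),
$$\Big[\int_0^\tau\eta\,P_tK_t\,dt\Big]\le\frac{C}{\tau^{2}}\int_0^\tau\big(\|a\|_{L^2(\mu)}+\|\nabla b\|+\|c\|_{L^1(\mu)}\big)dt\le C\tau\to0. \tag{12}$$
Together, (11) and (12) give $[u+\psi]\to0$.

### Step 4. The limit

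Choose constants $k$ with $\|u+\psi-k\|_*\to0$. By Step 1, every subsequence has a further subsequence along which $\psi\rightharpoonup\psi_\infty$ in $H^1$. By (E1) and (E2),
$$e^{2(u-k)}\to e^{-2\psi_\infty}\quad\text{in every }L^p .$$
Since $\int e^{2u}d\sigma=1$, the constants $k$ converge to a finite limit $k_\infty$. Thus $e^{2u}\to e^{2U}$ in every $L^p$, where $U=k_\infty-\psi_\infty$.

Passing to the limit in (6) gives $-\Delta_\sigma U=e^{2U}-1$ weakly. The right side lies in every $L^p$, so $U$ is smooth by elliptic regularity. The metric $e^{2U}\sigma$ then has curvature $1$. It is therefore isometric to $\sigma$, and its first nonzero eigenvalue is $2$.

We finish with the equality case of Hersch's argument [11]. By (5), the $x_j$ have mean zero for $e^{2U}\sigma$, so
$$\int|dx_j|_\sigma^2\,d\sigma\ge2\int x_j^2\,e^{2U}d\sigma .$$
Summed over $j$, both sides equal $2$. So equality holds for each $j$, and each $x_j$ is a first eigenfunction of $e^{2U}\sigma$. Hence
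$$2x_j=-\Delta_\sigma x_j=2e^{2U}x_j\qquad(j=1,2,3),$$
which forces $U=0$.

The limit does not depend on the subsequence, so $e^{2u}\to1$ in every $L^p$ along the whole sequence. ∎
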